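\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\M}{\mathbf M}
\newcommand{\Pg}{\mathbf P}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Si}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ma}{\mathscr M}
\newcommand{\Fu}{\mathscr F}
\newcommand{\Ci}{\mathfrak C}
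\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\spr}{SpR}

\title{A short proof of the ergodic theorem\\ for Hawkes autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hawkes autoregressive (HAR) processes couple point processes with time series
sampled on several grids. We give a short proof of Leblanc's non-asymptotic
ergodic theorem for these processes, together with the existence and stability
theorems on which it rests. One moment inequality, drawn from the exponential
supermartingale of a point process, takes the place of the cluster representation
and of the Galton--Watson estimates. One of the two spectral assumptions becomes
unnecessary, and time averages converge at rate $T^{-1/2}$ in every $L^q$.

\medskip\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme ergodique non asymptotique de
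Leblanc pour les processus de Hawkes autor\'egressifs, ainsi que des th\'eor\`emes
d'existence et de stabilit\'e sur lesquels il repose. Une seule in\'egalit\'e de
moments remplace la repr\'esentation en clusters. Une hypoth\`ese spectrale devient
inutile, et les moyennes temporelles convergent \`a la vitesse $T^{-1/2}$ dans
tous les $L^q$.

\medskip\noindent\textit{MSC:} Primary 60G55, 62M10; secondary 60G10, 60F15.\\
\textit{Keywords:} Hawkes processes, autoregressive processes, exponential
supermartingale, stability, ergodic theorem.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

A Hawkes process \cite{Hawkes} computes its intensity from its earlier points,
and an autoregressive series computes its next value from its earlier values.
Leblanc \cite{L} lets finitely many objects of each kind drive one another, each
series living on its own time grid. The resulting HAR process describes data such
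as spike trains recorded alongside brain rhythms. Statistical work on such data
requires deviation bounds for time averages, and the theory of \cite{L} culminates
in a non-asymptotic ergodic theorem which provides them
\cite[Theorem~5.5]{L}.

The proof in \cite{L}, the only one we know of, has many stages. The process is
dominated by a linear one, and the autoregressive equations of the latter are
solved explicitly. This produces a cluster representation, to which estimates on
multitype Galton--Watson trees \cite{L2} are applied to obtain exponential moments.
A second domination and a study of extinction times give stability. A coupling
with independent blocks and the Fuk--Nagaev inequality finish the argument. Our
purpose is to reach the same theorem without these stages.

\subsection{Heuristic for the proof}

Here is the idea for a univariate Hawkes process. Let $Y$ be either the process
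itself or the set of points where two coupled copies disagree. In both cases the
intensity $y$ of $Y$ obeys an inequality
\[
 y(s)\le f(s)+\int_{s'<s}h(s-s')\,Y(ds'),\qquad h\ge0,\quad \int h<1 .
\]
If $h$ decays exponentially, integrating against $g(s)=\varepsilon e^{-\delta|s-t|}$
with $\delta$ small gives
\[
 \int gy\le\int gf+(1-\eta)\int g\,dY\qquad\text{for some }\eta>0 .
\]
In the opposite direction, the exponential supermartingale shows that
$\int g\,dY\le(1+\eta)\int gy$, up to an error with exponential tails, once
$\varepsilon$ is small. Since $(1+\eta)(1-\eta)<1$, the two inequalities bound
$\int g\,dY$ by a multiple of $\int gf$, up to such an error. For the process itself this
gives moments. For the disagreement it gives exponential loss of memory. An
autoregressive component fits in at no cost, because there the mass and the
``intensity'' are the same number.

\subsection{Contributions and related works}

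No result of \cite{L} is used below. Its cluster representation, its exponential
moment bound and its construction of processes from a finite starting time are
not needed, and we do not reprove them.

\medskip\noindent\textbf{Stationary regime.}
Theorem~\ref{th:stat} contains the existence theorem \cite[Theorem~3.8]{L}. The
method is the Picard iteration of Br\'emaud and Massouli\'e \cite{BM}, as in
\cite{L}. We shorten it by treating points and series as one measure.

\medskip\noindent\textbf{Moments and stability.}
The new step is Theorem~\ref{th:key}, which makes the heuristic rigorous. It yields
Theorem~\ref{th:stab}, which contains the stability theorem
\cite[Theorem~5.3]{L}. For linear Hawkes processes, the Laplace functional is
classically described by a fixed point equation, obtained from clusters
\cite{HO,L2} or from exponential martingales \cite{Bou,HX}. Our test function is a
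supersolution of an equation of that type. What we add is that a supersolution
applies directly to any measure satisfying the intensity inequality, so that no
dominating process has to be built. For comparison, the recent work \cite{WZ} on
nonlinear Hawkes processes also controls disagreements through Galton--Watson trees.

\medskip\noindent\textbf{Ergodic properties.}
Theorem~\ref{th:erg} contains \cite[Theorem~5.5]{L}. It drops the assumption
\hyp{Spec2}, asks for moments instead of sub-Gaussian tails, and gives a smaller
bound. We deduce it from stability by resampling one block of the noise and
applying Burkholder's inequality. This is Wu's method of physical dependence
\cite{Wu}. For Hawkes processes with compactly supported interactions,
Bernstein-type bounds are proved in \cite{HRR} (linear case) and \cite{DK}
(nonlinear case).

\subsection{Outline}

Section~\ref{s2} recalls the model. Sections~\ref{s3}, \ref{s4} and~\ref{s5} state
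the results, and Sections~\ref{s6}, \ref{s7} and~\ref{s8} prove them in the same
order. Appendix~\ref{sA} checks that the hypotheses of \cite[Theorem~5.3]{L} imply
ours. It plays no part in the ergodic theorem.

\medskip\noindent\textbf{Notations.}
We write $\|\cdot\|_q$ for the $L^q(\P)$ norm and $\spr$ for the spectral radius.
Constants $C$ and $C_q$ may change from line to line. They depend only on the
parameters of the model, on the decay rate $\delta$ and, for $C_q$, on $q$. In
Corollary~\ref{cor:mom} and Theorem~\ref{th:erg} they also depend on the moment
bounds of the drifts, and in the latter on the constants in \eqref{eq:F}.

\section{Definition and representation of HAR processes}\label{s2}

Let $\M$ and $\Pg$ be disjoint finite sets. Each $p\in\Pg$ has a grid
$\D_p=n_p^{-1}\Z+\phi_p$, where $n_p$ is a positive integer. The set of
\emph{sites} is
\[
 \Si=\Si_N\cup\Q,\qquad \Si_N=\M\times\R,\qquad \Q=\{(p,k):p\in\Pg,\ k\in\D_p\}.
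\]
We write $z=(\alpha,s)$ and $z'=(\beta,s')$ for sites, and call $s$ the time of
$z$. Let $\mu$ be Lebesgue measure on $\Si_N$ and counting measure on $\Q$. It is
invariant under integer time shifts.

A \emph{configuration} $X=(N,W)$ consists of point sets $N^m\subset\R$, $m\in\M$,
and real values $W^p_k$, $(p,k)\in\Q$. In initial conditions the value
$W^p_k=\varnothing$ is also allowed. We use two measures on $\Si$.
\begin{itemize}
\item $|X|$ counts the points of $N$ and gives mass $|W^p_k|$ to $(p,k)$, with
$|\varnothing|=0$.
\item $X\ominus X'$ counts the points of the symmetric differences
$N^m\vartriangle N'^m$ and gives mass $|W^p_k-W'^p_k|$ to $(p,k)$. This mass is
taken to be $1+|x|$ if the two values are $x\in\R$ and $\varnothing$, and $0$ if both
are $\varnothing$.
\end{itemize}
For a measure $Y$ on $\Si$, let $Y[I]$ be the mass of the sites with time in $I$, and set
\[
 \Ma_{\delta,t}(Y)=\int e^{-\delta|s-t|}\,Y(dz),\qquad \delta>0,\ t\in\R .
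\]
For a function $f\ge0$, $\Ma_{\delta,t}(f)$ means $\Ma_{\delta,t}(f\mu)$. A random
measure $Y$ is \emph{tempered} if $\int_{s\le b}e^{\delta s}\,Y(dz)<\infty$ a.s.\
for all $b\in\R$ and $\delta>0$. We call $X$ tempered if $|X|$ is.

The parameters are Borel functions indexed by $\alpha\in\M\cup\Pg$, $m\in\M$ and
$p\in\Pg$. The links $\Phi^\alpha:\R\to\R$ are $L_\alpha$-Lipschitz, with
$\Phi^m\ge0$ and $\Phi^p(0)=0$. The interactions are real functions $h^\alpha_m(r)$
and $J^\alpha_p(r,x)$ of $r>0$ and $x\in\R$, with
\[
 |J^\alpha_p(r,x)|\le h^\alpha_p(r)|x|+b^\alpha_p(r),\qquad
 |J^\alpha_p(r,x)-J^\alpha_p(r,x')|\le h^\alpha_p(r)|x-x'|
\]
for given $h^\alpha_p,b^\alpha_p\ge0$. By convention $J^\alpha_p(r,\varnothing)=0$.

The \emph{noise} consists of unit-rate Poisson measures $\pi^m$ on $\R\times\R_+$
and real drifts $\xi^p_k$, all independent, where $\xi^p_{k+1}$ has the law of
$\xi^p_k$. We put $\xi(p,k)=\xi^p_k$ and $\xi=0$ on $\Si_N$. The filtration
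$(\F_t)$ is the natural filtration of the noise. In Theorems~\ref{th:key}
and~\ref{th:stab} it may be enlarged by a $\sigma$-field independent of the noise. Set
\[
 \Lambda_X(z)=\xi(z)+\Phi^\alpha\bigg(\sum_{m\in\M}\int_{s'<s}h^\alpha_m(s-s')\,dN^m_{s'}
 +\sum_{p\in\Pg}\ \sum_{k\in\D_p,\,k<s}J^\alpha_p(s-k,W^p_k)\bigg),
\]
where the argument of $\Phi^\alpha$ is replaced by $0$ if it does not converge
absolutely.

\begin{definition}[HAR processes \cite{L}]
Let $I=\R$ or $I=[t_0,\infty)$. A random configuration $X$ is a HAR process on $I$
if the following holds at times in $I$.
\begin{enumerate}
\item $N^m$ is the set of times of the atoms $(s,x)$ of $\pi^m$ with
$x\le\lambda^m_s$, where $\lambda^m$ is predictable and
$\lambda^m_s=\Lambda_X(m,s)$ for $\P\otimes ds$-almost every $(\omega,s)$.
\item $W^p_k$ is $\F_k$-measurable and $W^p_k=\Lambda_X(p,k)$ a.s.
\end{enumerate}
If $I=[t_0,\infty)$, the part $\Ci$ of $X$ before $t_0$ is the \emph{initial
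condition}. It is required to be $\F_{t_0-}$-measurable.
\end{definition}

All our estimates involve the kernel
$\kappa(z,z')=L_\alpha|h^\alpha_\beta(s-s')|\ind_{s'<s}$ and the operators
\[
 KY(z)=\int\kappa(z,z')\,Y(dz'),\qquad Kf=K(f\mu),\qquad
 K^*g(z')=\int g(z)\kappa(z,z')\,\mu(dz).
\]
For real-valued configurations, the Lipschitz bounds give
\begin{equation}\label{eq:lip}
 |\Lambda_X|\le f_0+K|X|,\qquad |\Lambda_X-\Lambda_{X'}|\le K(X\ominus X'),
\end{equation}
where $f_0(z)=|\xi(z)|+\Phi^\alpha(0)+L_\alpha\sum_p\sum_{k\in\D_p,\,k<s}b^\alpha_p(s-k)$.
The second inequality holds at every site where $f_0+K|X|+K|X'|$ is finite.

We use two standard facts about point processes.
\begin{itemize}
\item[(P1)] \emph{Poisson embedding} \cite{BM}. If $0\le\ell\le\ell'$ are
predictable, the times of the atoms $(s,x)$ of $\pi^m$ with $\ell_s<x\le\ell'_s$
form a point process with intensity $\ell'-\ell$. In particular, the symmetric
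difference of two thinnings has intensity $|\lambda-\lambda'|$.
\item[(P2)] \emph{Exponential supermartingale} \cite[Chapter~VI, T2]{Bre}. Let $Y$
be a locally finite point process on $\Si_N$, without simultaneous points and with
predictable intensity $y$. If $g\ge0$ is deterministic and bounded and
$\int g\,dY<\infty$ a.s., then
\[
 \E\exp\Big(\int_{\Si_N}g\,dY-\int_{\Si_N}(e^g-1)\,y\,d\mu\Big)\le1 .
\]
The reference treats a bounded time window, and Fatou's lemma removes that restriction.
\end{itemize}

\section{Existence of stationary HAR processes}\label{s3}

For $h$ defined on $(0,\infty)$, let $[h]_m=\int|h|$ and
$[h]_p=\sup_s\sum_{k\in\D_p,\,k<s}|h(s-k)|$. The first assumption below is that of
\cite{L}. The second is the only consequence of it that we need.

\begin{assumption}[Spec1]
All the numbers $[h^\alpha_\beta]_\beta$ and $[b^\alpha_p]_p$ are finite, and the
matrix $H=(L_\alpha[h^\alpha_\beta]_\beta)_{\alpha,\beta\in\M\cup\Pg}$ satisfies
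$\spr(H)<1$.
\end{assumption}

\begin{assumption}[Sub]
All the numbers $[b^\alpha_p]_p$ are finite, and the function
$v=\sum_{n\ge0}K^n1$ is bounded on $\Si$.
\end{assumption}

\hyp{Spec1} implies \hyp{Sub}. Indeed, by induction $K^n1(\alpha,s)$ is at most the
sum of row $\alpha$ of $H^n$, and $\sum_nH^n$ converges.

\begin{theorem}[Stationary HAR processes]\label{th:stat}
Assume \hyp{Sub} and $\sup_\Q\E|\xi|<\infty$. Up to almost sure equality, there is
exactly one HAR process $X$ on $\R$ such that $\E\lambda^m_s$ and $\E|W^p_k|$ are
bounded. Moreover $(\lambda,N,W)$ is a measurable function of the noise which
commutes with integer shifts. Its law is therefore invariant under these shifts.
\end{theorem}

We call $X$ the \emph{stationary process}. It is tempered, because its mean measure
is at most a multiple of $\mu$.

\section{A moment inequality for dominated measures}\label{s4}

From now on the interactions decay exponentially, as in \cite[Section~5]{L}.

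\begin{assumption}[ExpTail]
There are $A,\gamma>0$ such that $|h^\alpha_\beta(r)|\le Ae^{-\gamma r}$ and
$b^\alpha_p(r)\le Ae^{-\gamma r}$ for all $r>0$ and all indices.
\end{assumption}

The function $v$ sums the influences that a site receives from the past. We need
instead the influences that it sends to the future. Periodicity relates the two.

\begin{lemma}\label{lem:dual}
Under \hyp{ExpTail}, $v$ is bounded if and only if $w=\sum_{n\ge0}(K^*)^n1$ is bounded.
\end{lemma}

\begin{definition}[Dominated measure]\label{def:dom}
Let $Y$ be a tempered random measure on $\Si$ whose restriction to $\Si_N$ is a
point process without simultaneous points, with predictable intensity $y$. Extend
$y$ to $\Q$ by $y(z)=Y(\{z\})$. Given a jointly measurable random function $f\ge0$,
we say that $Y$ is \emph{dominated with source $f$} if
\[
 y\le f+KY\qquad \P\otimes\mu\text{-almost everywhere.}
\]
\end{definition}

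\begin{theorem}[Moment inequality]\label{th:key}
Assume \hyp{Sub} and \hyp{ExpTail}. There is $\delta_0\in(0,\gamma/2]$, depending
only on the parameters, with the following property. If $Y$ is dominated with source
$f$, then for all $\delta\in(0,\delta_0]$, $t\in\R$ and $q\ge1$,
\[
 \E\big[\Ma_{\delta,t}(Y)^q\big]\le C_q\,\E\big[\Ma_{\delta,t}(f)+\Ma_{\delta,t}(f)^q\big].
\]
\end{theorem}

There is no additive constant on the right, so a small source produces a small
measure. This is why the one inequality gives both moments and stability. Its first
application uses the following assumption, which is weaker than the sub-Gaussian
assumption \hyp{SubG} of \cite{L}.

\begin{assumption}[Mom]
For every $q\ge1$, $\sup_\Q\E|\xi|^q<\infty$.
\end{assumption}

\begin{corollary}\label{cor:mom}
Assume \hyp{Sub}, \hyp{ExpTail} and \hyp{Mom}. For $\delta\in(0,\delta_0]$ and
$q\ge1$, the stationary process satisfies $\sup_t\|\Ma_{\delta,t}(|X|)\|_q\le C_q$.
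\end{corollary}

\section{Asymptotic stability and ergodic theorem}\label{s5}

\subsection{Loss of memory}

\begin{theorem}[Stability]\label{th:stab}
Assume \hyp{Sub} and \hyp{ExpTail}, and let $\delta\in(0,\delta_0]$. Let $X$ and
$X'$ be tempered HAR processes on $[t_0,\infty)$ with the same noise and with initial
conditions $\Ci$ and $\Ci'$. Let $Y$ be the restriction of $X\ominus X'$ to times
$s\ge t_0$, and put
\[
 u=\Ma_{\delta,t_0}(\Ci\ominus\Ci'),\qquad \Delta_t=Y[\,[t_0+t,\infty)\,].
\]
Then, for every $q\ge1$,
\begin{align}
 \E\big[\Ma_{\delta,t}(Y)^q\big]&\le C_q\,\E[u+u^q]\,e^{-\delta|t-t_0|},&&t\in\R,\label{eq:loc}\\
 \E\big[\Delta_t^q\big]&\le C_q\,\E[u+u^q]\,e^{-\delta t},&&t\ge0,\label{eq:tail}\\
 \P\big(\Delta_t>e^{-\delta t/2}\big)&\le C\,\E[u]\,e^{-\delta t/2},&&t\ge0.\label{eq:prob}
\end{align}
Moreover $e^{\delta t/2}\Delta_t\to0$ almost surely as $t\to\infty$.
\end{theorem}

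\begin{remark}
This contains \cite[Theorem~5.3]{L}. The assumptions made there include
\hyp{ExpTail} and imply \hyp{Sub}, by Proposition~\ref{prop:A}. The processes
considered there are locally finite after $t_0$. Their initial conditions are
``integrable'', that is, sums of an a.s.\ finite part and a part with mean measure
at most a multiple of $\mu$. Such processes are tempered. For $L^q$ convergence we
need only $u\in L^q$, instead of $u\in L^{q_0}$ with $q_0>q$.

If $X$ is stationary and $\Ci'$ is empty, then $u\le C+\Ma_{\delta,t_0}(|X|)$. With
Theorem~\ref{th:stat} and Corollary~\ref{cor:mom}, this gives
\cite[Corollary~5.4]{L}.
\end{remark}

\subsection{Ergodic theorem for HAR processes}

Let $\theta_t$ move time $t$ to the origin: $\theta_tN^m=N^m-t$, and
$(\theta_tW^p)_k=W^p_{k+t}$ for $k\in\D_p-t$. (The shift of the points is printed
with the opposite sign in \cite{L}; the proof there uses the present convention.)
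Let $\Fu$ be a measurable real functional of shifted configurations. Suppose that
there are $\delta,a,C_\Fu>0$ such that, for all $X,X'$ on the same grids,
\begin{equation}\label{eq:F}
\begin{aligned}
 |\Fu(X)|&\le C_\Fu\big(1+\Ma_{\delta,0}(|X|)\big)^a,\\
 |\Fu(X)-\Fu(X')|&\le C_\Fu\big(1+\Ma_{\delta,0}(|X|)+\Ma_{\delta,0}(|X'|)\big)^a\,
 \Ma_{\delta,0}(X\ominus X')^a .
\end{aligned}
\end{equation}

\begin{theorem}[Ergodic theorem]\label{th:erg}
Assume \hyp{Sub}, \hyp{ExpTail} and \hyp{Mom}. Let $X$ be the stationary process,
$S_T=\int_0^T\Fu(\theta_tX)\,dt$ and $\bar F=\E S_1$. Then $S_T/T\to\bar F$ almost
surely as $T\to\infty$, and
\begin{equation}\label{eq:erg}
 \Big\|\frac{S_T}{T}-\bar F\Big\|_q\le\frac{C_q}{\sqrt T},\qquad q\ge2,\ T\ge1 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~5.5 of \cite{L} assumes \hyp{Spec1}, \hyp{Spec2}, \hyp{SubG} and
\hyp{ExpTail}, which imply our hypotheses. Besides almost sure convergence, it
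states that for $T=4n\tau+r$, with positive integers $n,\tau$ and $0\le r<4\tau$,
and for $q>2$ and $x>0$,
\[
 \P\Big(\Big|\frac{S_T}T-\bar F\Big|>x+Ce^{-c\tau}\Big)
 \le CTe^{-c\tau}+\frac{C_q}{n^{q-1}}\Big(\frac1{x^q}+\frac1{x^{2(q-1)}}\Big)
\]
for some $c>0$. Markov's inequality and \eqref{eq:erg} with exponent $2(q-1)$ give
\[
 \P\Big(\Big|\frac{S_T}T-\bar F\Big|>x\Big)\le\frac{C_q}{T^{q-1}x^{2(q-1)}},
\]
which is stronger because $T\ge n$.
\end{remark}

\section{Proof of results of Section~\ref{s3}}\label{s6}

\begin{proof}[Proof of Theorem~\ref{th:stat}]
Call \emph{field} a random real function $y$ on $\Si$ such that each $y(m,\cdot)$ is
non-negative and predictable, each $y(p,k)$ is $\F_k$-measurable, and
\[
 \|y\|:=\sup_z\,\E|y(z)|/v(z)<\infty .
\]
Let $X(y)$ be the configuration with $W=y|_\Q$ in which $N^m$ is the thinning of
$\pi^m$ under $y(m,\cdot)$. Put $\Gamma y=\Lambda_{X(y)}$. It has the measurability
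required of a field, since $\Lambda_X(z)$ involves only $\xi(z)$ and the strict past
of $X$.

By (P1), the mean measures of $|X(y)|$ and $X(y)\ominus X(y')$ have
$\mu$-densities $\E|y|$ and $\E|y-y'|$. Also $v\ge1$ and $Kv=v-1\le\rho v$, where
$\rho=1-1/\sup v<1$. Taking expectations in \eqref{eq:lip} therefore gives
\[
 \|\Gamma y\|\le\sup_z\E f_0(z)+\rho\|y\|<\infty,\qquad
 \|\Gamma y-\Gamma y'\|\le\rho\|y-y'\| .
\]
Let $y_0=0$ and $y_{n+1}=\Gamma y_n$. Then $\sum_n\|y_{n+1}-y_n\|<\infty$, so
$y_n(z)$ converges a.s.\ for each $z$. Let $y$ be the limit where it exists in $\R$,
and $0$ elsewhere. By Fatou's lemma $\|y-y_n\|\to0$. Hence $y$ is a field with
$\|\Gamma y-y\|=0$, and $X(y)$ is a HAR process with the required bounds. Each $y_n$
is a measurable function of the noise commuting with integer shifts, and so is $y$.

Any HAR process with these bounds is $X(y')$ for a field $y'$ with $y'=\Gamma y'$
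$\P\otimes\mu$-a.e. By (P1), replacing $y'$ by $\Gamma y'$ does not change $X(y')$,
so we may assume $\|\Gamma y'-y'\|=0$. Then $\|y-y'\|\le\rho\|y-y'\|$. Thus
$\|y-y'\|=0$, and $X(y)=X(y')$ a.s.
\end{proof}

\section{Proof of results of Section~\ref{s4}}\label{s7}

\subsection{Proof of Lemma~\ref{lem:dual}}

Let $\Si_j$ be the set of sites with time in $[j,j+1)$. If an operator $V$ has a
non-negative kernel invariant under simultaneous integer shifts, then
\begin{equation}\label{eq:mtp}
 \int_{\Si_0}V1\,d\mu=\int_{\Si_0}V^*1\,d\mu .
\end{equation}
Indeed, the kernel has the same integral over $\Si_0\times\Si_j$ and over
$\Si_{-j}\times\Si_0$, and we sum over $j\in\Z$. This is the mass-transport principle
\cite[Chapter~8]{LP}. Applying it to each $K^n$ gives
$\int_{\Si_0}v\,d\mu=\int_{\Si_0}w\,d\mu$.

The function $w$ is $1$-periodic in time, so \hyp{ExpTail} gives
\[
 w(z')=1+K^*w(z')\le1+\sum_{j\in\Z}\,\sup_{z\in\Si_j}\kappa(z,z')\int_{\Si_0}w\,d\mu
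 \le1+C\int_{\Si_0}w\,d\mu .
\]
In the same way $v\le1+C\int_{\Si_0}v\,d\mu$. Since $\mu(\Si_0)<\infty$, each of $v$
and $w$ is bounded exactly when the common integral is finite. \qed

\subsection{Proof of Theorem~\ref{th:key}}

We may assume $\E\Ma_{\delta,t}(f)<\infty$.

\medskip\noindent\textbf{Step 1: the test function.}
By Lemma~\ref{lem:dual}, $\eta=1/(2\sup w)$ lies in $(0,1/2]$. Also $w\ge1$ and
$K^*w=w-1$. For $\delta\le\gamma/2$ and $r>0$ we have
$e^{\delta r}-1\le\delta re^{\gamma r/2}$, so \hyp{ExpTail} yields, for all $z'$,
\[
 \int e^{\delta(s-s')}w(z)\kappa(z,z')\,\mu(dz)\le w(z')-1+C\delta ,
\]
with $C$ independent of $\delta$. Choose $\delta_0\le\gamma/2$ with
$C\delta_0\le1/2$. For $\delta\le\delta_0$ the right side is then at most
$w(z')-1/2\le(1-\eta)w(z')$. Fix $b\in\R$ and set
\[
 g(z)=2\eta^2\,w(z)\,e^{-\delta|s-t|}\ind_{s\le b}.
\]
If $s'<s$, then
$e^{-\delta|s-t|}\ind_{s\le b}\le e^{\delta(s-s')}e^{-\delta|s'-t|}\ind_{s'\le b}$. Hence
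\begin{equation}\label{eq:g}
 K^*g\le(1-\eta)g,\qquad
 2\eta^2e^{-\delta|s-t|}\ind_{s\le b}\le g(z)\le\eta\,e^{-\delta|s-t|}.
\end{equation}
As $Y$ is tempered, $\int g\,dY<\infty$ a.s.

\medskip\noindent\textbf{Step 2: an exponential bound.}
Integrate $y\le f+KY$ against $g\,d\mu$. By Tonelli's theorem and \eqref{eq:g},
\begin{equation}\label{eq:path}
 \int gy\,d\mu\le\int gf\,d\mu+(1-\eta)\int g\,dY<\infty\qquad\text{a.s.}
\end{equation}
Since $0\le g\le\eta\le1$, we have $e^g-1\le g+g^2\le(1+\eta)g$. On $\Q$ the measures
$Y$ and $y\mu$ coincide. Using these two facts and then \eqref{eq:path},
\begin{align*}
 \int_{\Si_N}g\,dY-\int_{\Si_N}(e^g-1)y\,d\mu
 &\ge\int g\,dY-(1+\eta)\int gy\,d\mu\\
 &\ge\eta^2\int g\,dY-2\int gf\,d\mu .
\end{align*}
Put $U=\eta^2\int g\,dY$ and $B=2\int gf\,d\mu$. By (P2), $\E e^{U-B}\le1$.

\medskip\noindent\textbf{Step 3: moments.}
Let $Z=U-B$. Every real $x$ satisfies $e^{x_+}-1\le e^x-1+x_-$, and $Z_-\le B$.
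Therefore $\E[e^{Z_+}-1]\le\E B$. Since $x^q\le C_q(e^x-1)$ for $x\ge0$ and $q\ge1$,
and since $U\le Z_++B$,
\[
 \E U^q\le2^q\big(\E Z_+^q+\E B^q\big)\le C_q\,\E[B+B^q].
\]
By \eqref{eq:g}, $B\le\Ma_{\delta,t}(f)$ and
$U\ge2\eta^4\int_{s\le b}e^{-\delta|s-t|}\,Y(dz)$. Let $b\to\infty$ and use monotone
convergence. \qed

\subsection{Proof of Corollary~\ref{cor:mom}}

By \eqref{eq:lip}, $|X|$ is dominated with source $f_0$. By Minkowski's inequality,
$\|\Ma_{\delta,t}(f_0)\|_q\le C\sup_z\|f_0(z)\|_q\le C_q$. Apply
Theorem~\ref{th:key}. \qed

\section{Proof of results of Section~\ref{s5}}\label{s8}

\subsection{Proof of Theorem~\ref{th:stab}}

Both processes are tempered, so $Y$ is tempered, $u<\infty$ a.s., and the sums
defining $\Lambda_X$ and $\Lambda_{X'}$ converge absolutely. By (P1), the function $y$
attached to $Y$ in Definition~\ref{def:dom} is
$|\Lambda_X-\Lambda_{X'}|\ind_{s\ge t_0}$, almost everywhere. Split the sums in
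$\Lambda$ at time $t_0$. As in \eqref{eq:lip}, the times $s'\ge t_0$ contribute at most
$KY$ to this difference. For the earlier times we use \hyp{ExpTail}, together with
$|J^\alpha_p(r,x)|\le Ae^{-\gamma r}(1+|x|)$ when one of the two values is
$\varnothing$. They contribute at most
\[
 L_\alpha A\int e^{-\gamma(s-s')}\,(\Ci\ominus\Ci')(dz')\le Cu\,e^{-\gamma(s-t_0)}.
\]
Thus $Y$ is dominated with source $f(z)=Cu\,e^{-\gamma(s-t_0)}\ind_{s\ge t_0}$. Since
$|s-t|\ge|t-t_0|-(s-t_0)$ for $s\ge t_0$, and $\delta\le\gamma/2$, we have
$\Ma_{\delta,t}(f)\le Cu\,e^{-\delta|t-t_0|}$. Theorem~\ref{th:key} now gives
\eqref{eq:loc}.

Next, $\Delta_t\le e^\delta\sum_{n\ge0}\Ma_{\delta,t_0+t+n}(Y)$, so \eqref{eq:tail}
follows from \eqref{eq:loc} by Minkowski's inequality. Markov's inequality and the case
$q=1$ give \eqref{eq:prob}.

Finally, fix $\ell>0$. As $u$ is $\F_{t_0-}$-measurable, $\ind_{u\le\ell}Y$ is dominated
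with source $\ind_{u\le\ell}f$. The same argument gives
$\E[\ind_{u\le\ell}\Delta_n]\le C\ell e^{-\delta n}$. Hence
$\sum_ne^{\delta n/2}\Delta_n<\infty$ a.s.\ on $\{u\le\ell\}$ for every $\ell$, and so
almost surely. Since $\Delta_t$ is non-increasing, $e^{\delta t/2}\Delta_t\to0$ a.s. \qed

\subsection{Proof of Theorem~\ref{th:erg}}

The bounds \eqref{eq:F} remain true when $\delta$ is decreased, so we take
$\delta\le\delta_0$. Write $F_t=\Fu(\theta_tX)$. By Corollary~\ref{cor:mom},
$\sup_t\|F_t\|_q\le C_q$ for all $q\ge1$.

\medskip\noindent\textbf{Step 1: resampling one block.}
For $j\in\Z$, let $\zeta_j$ be the noise at times in $[j,j+1)$. These blocks are
independent. Replace $\zeta_j$ by an independent copy $\zeta_j'$. Let $X^j$, $F^j_t$
and $S^j_T$ be the objects built from the modified noise by the map of
Theorem~\ref{th:stat}.

The process $X^j$ has the law of $X$ and, being adapted, agrees with $X$ before time
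$j$. By Corollary~\ref{cor:mom}, the variable
\[
 U_j=(X\ominus X^j)[\,[j,j+1)\,]\le e^\delta\big(\Ma_{\delta,j}(|X|)+\Ma_{\delta,j}(|X^j|)\big)
\]
has moments of all orders, bounded uniformly in $j$. This block contributes at most
$e^\delta e^{-\delta|t-j|}U_j$ to $\Ma_{\delta,t}(X\ominus X^j)$. On $[j+1,\infty)$,
$X$ and $X^j$ are tempered HAR processes with the same noise, for the filtration
$\F_t\vee\sigma(\zeta'_j)$. So \eqref{eq:loc} applies with $t_0=j+1$ and $u\le U_j$.
Adding the two contributions,
\[
 \E\big[\Ma_{\delta,t}(X\ominus X^j)^\ell\big]\le C_\ell\,e^{-\delta|t-j|},
 \qquad \ell\ge1,\ t\in\R .
\]
Fix $q\ge2$, and take $\ell=\max(1,2qa)$ and $c=a\delta/\ell$. By \eqref{eq:F}, the
Cauchy--Schwarz inequality and Corollary~\ref{cor:mom},
\begin{equation}\label{eq:dep}
 \|F_t-F^j_t\|_q\le C_q\,\|\Ma_{\delta,t}(X\ominus X^j)\|_\ell^{\,a}\le C_q\,e^{-c|t-j|}.
\end{equation}

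\medskip\noindent\textbf{Step 2: martingale differences.}
Let $\G_j=\sigma(\zeta_i:i\le j)$ and
\[
 D_j=\E[S_T\mid\G_j]-\E[S_T\mid\G_{j-1}]=\E[S_T-S_T^j\mid\G_j].
\]
By martingale convergence and Kolmogorov's zero--one law,
$S_T-\E S_T=\sum_{j\in\Z}D_j$ in $L^q$. By \eqref{eq:dep}, $\|D_j\|_q\le C_qd_j$, where
$d_j=\int_0^Te^{-c|t-j|}\,dt$. Note that $d_j\le2/c$ and $\sum_jd_j\le C_qT$.
Burkholder's inequality \cite{Bur} states that
$\|\sum_jD_j\|_q\le C_q\|(\sum_jD_j^2)^{1/2}\|_q$ for martingale differences and
$1<q<\infty$. With the triangle inequality in $L^{q/2}$, it gives
\[
 \|S_T-\E S_T\|_q^2\le C_q\sum_j\|D_j\|_q^2\le C_q\sum_jd_j^2\le C_qT .
\]
The function $t\mapsto\E F_t$ is bounded and $1$-periodic, so
$|\E S_T-T\bar F|\le C$. This proves \eqref{eq:erg}.

\medskip\noindent\textbf{Step 3: almost sure convergence.}
By \eqref{eq:erg} with $q=4$, $\sum_{n\ge1}\E|S_n/n-\bar F|^4<\infty$, so
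$S_n/n\to\bar F$ a.s.\ along the integers. For $n\le T<n+1$ we have
$|S_T-S_n|\le V_n:=\int_n^{n+1}|F_t|\,dt$. Since $\sum_{n\ge1}\E V_n^2/n^2<\infty$,
$V_n/n\to0$ a.s. Hence $S_T/T\to\bar F$ a.s. \qed

\appendix
\section{The other spectral assumptions}\label{sA}

The stability theorem of \cite{L} replaces \hyp{Spec1} by two assumptions, which we
restate with operators. Split $K$ into blocks $K_{NN}$, $K_{NW}$, $K_{WN}$ and $K_{WW}$.
The first index locates $z$ and the second locates $z'$, with $N$ for $\Si_N$ and $W$
for $\Q$. Put
\[
 R=\sum_{n\ge0}K_{WW}^n,\qquad G=K_{NN}+K_{NW}RK_{WN}.
\]
The kernel of $R$ is the family of coefficients of \cite[Lemma~4.3]{L} for the
dominating linear model. The kernel of $G$ at $((m,s),(m',s'))$ is the cluster function
$\mathfrak h^m_{m'}(s',s)$ of that model. Assumption \hyp{Spec1.1} says that the
$\Pg\times\Pg$ block of $H$ has spectral radius less than $1$. Assumption \hyp{Spec2}
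includes $\spr(\mathfrak H)<1$, where
$\mathfrak H_{mm'}=\sup_{s'}\int\mathfrak h^m_{m'}(s',s)\,ds$.

\begin{proposition}\label{prop:A}
Together, \hyp{ExpTail}, \hyp{Spec1.1} and \hyp{Spec2} imply \hyp{Sub}.
\end{proposition}

\begin{proof}
By \hyp{ExpTail}, the numbers $[b^\alpha_p]_p$ are finite and $K^*1$ is bounded. By
\hyp{Spec1.1} and the row-sum bound of Section~\ref{s3}, $R1$ is bounded. The function
$R^*1$ is periodic and $\Q\cap\Si_0$ is finite, so \eqref{eq:mtp} shows that $R^*1$ is
bounded too. Next, $(G^*)^n1(m',s')$ is at most the sum of column $m'$ of
$\mathfrak H^n$. By \hyp{Spec2}, the functions
\[
 \varphi_N=\sum_{n\ge0}(G^*)^n\big(1+K_{WN}^*R^*1\big)\ \text{ on }\Si_N,\qquad
 \varphi_W=R^*\big(1+K_{NW}^*\varphi_N\big)\ \text{ on }\Q
\]
are therefore bounded. They satisfy
\begin{align*}
 \varphi_W&=1+K_{NW}^*\varphi_N+K_{WW}^*\varphi_W,\\
 \varphi_N&=1+K_{WN}^*R^*1+G^*\varphi_N=1+K_{NN}^*\varphi_N+K_{WN}^*\varphi_W .
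\end{align*}
Thus $\varphi=(\varphi_N,\varphi_W)$ is a bounded non-negative solution of
$\varphi=1+K^*\varphi$. Iterating gives $w\le\varphi$, and Lemma~\ref{lem:dual} shows
that $v$ is bounded.
\end{proof}

\begin{remark}
Dropping \hyp{Spec2} from the ergodic theorem does enlarge its scope. Take one point
process and one series on $\Z$, with $L_m=L_p=1$, $h^p_m=4\cdot\ind_{(0,1/8]}$,
$h^m_p=\frac12\ind_{(0,1]}$, and all other functions $h$ and $b$ equal to zero. Then
$\spr(H)=1/2$, whereas $\mathfrak H=2$.
\end{remark}

\end{document}
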